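# Closed non-orientable time-crystal geometries in a spherical mirror

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonantly driven atoms can form lattices in the time domain, with a geometry set by the family of resonant orbits. Two mirrors forming a wedge are known to give a Möbius strip. We show that one spherical mirror gives a closed non-orientable space, the three-dimensional Klein bottle. Every smooth potential on this space is produced by an explicit drive, and we prove an error bound for the effective description. As a consequence, the low-lying spectrum of a particle on the ordinary Klein bottle, or on any other closed surface, can be reproduced with arbitrary accuracy for any metric and potential. Surfaces of odd Euler characteristic require a restriction to even parity. Projected contact interactions are local along the time direction and generate pair hopping of unlimited range across it.

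**Introduction.** Optical potentials give excellent control over the local structure of a lattice, but much less over its global topology. A closed non-orientable surface, for example, cannot be embedded in the laboratory at all. This has motivated proposals in which internal atomic states replace a spatial direction [1].

Time lattices offer another route [2,3]. Their sites are wave packets moving along resonant orbits, so their geometry is that of a submanifold of phase space. The standard constructions give rings and tori [4,5], and can be combined with spatial lattices [6]. Giergiel, Kuroś, Kosior and Sacha [7] found that a 45° wedge gives a Möbius strip. That geometry has an edge, and the two rigid mirrors generate a restricted family of secular potentials. A related three-particle system gives an orientable manifold, again with a boundary [8]. More recently, it was shown that any finite graph, including a Klein-bottle lattice, can be wired link by link with focused Bragg pulses [9]. Klein bottles have also been used as parameter spaces of drives [10]. To our knowledge, no time lattice has been proposed in which the motion itself produces a closed non-orientable space.

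In this Letter we construct such a lattice and extend Ref. [7] in three ways. The space is three-dimensional and has no edge. The effective potential is arbitrary, which also gives access to all closed surfaces. Finally, the secular approximation is controlled by a bound on the exact quantum evolution. The results are stated in the main text and proved in the Supplemental Material.

**Three-dimensional Klein bottle geometry.** Consider an atom inside a hard spherical mirror, with gravity compensated. We set $\hbar$, the mass and the radius to one, and take

$$H(t)=H_0+W(\mathbf r,\Omega t),\qquad H_0=-\tfrac12\nabla^2-\tfrac12k^2p(r)^2 .\tag{1}$$

The static term is a central well, with $p$ a smooth positive function of $r^2$. The drive $W(\mathbf r,\tau)$ is real, smooth, $2\pi$-periodic in $\tau$ and independent of the large parameter $k$. We assume $W(0,\tau)=0$, which only fixes a global phase.

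Let us first switch off the drive. An atom with zero energy and zero angular momentum bounces along a diameter with speed $kp(r)$. Its angle variable and frequency are

$$\theta(r)=\frac{\pi}{2\mathcal T}\int_0^r\frac{dr'}{p},\qquad \Omega=\frac{\pi k}{2\mathcal T},\qquad \mathcal T=\int_0^1\frac{dr}{p}.\tag{2}$$

Let $X(\theta)$ be the inverse of $\theta(r)$, extended by $X(-\theta)=X(\theta+\pi)=-X(\theta)$. The orbits are $\mathbf r=X(\theta)\mathbf n$, where $\mathbf n$ is a unit vector and $\dot\theta=\Omega$.

An atom moving in the direction $\mathbf n$ reaches the mirror at $\theta=\pi/2$. It then starts along the same diameter in the direction $-\mathbf n$, from $\theta=-\pi/2$. The resonant manifold $M$ is therefore $S^2\times\mathbb R$ with the identification

$$\{\mathbf n,\theta+\pi\}=\{-\mathbf n,\theta\}.\tag{3}$$

The antipodal map reverses the orientation of the sphere. Hence $M$ is closed and non-orientable. It is the three-dimensional Klein bottle, known in symplectic geometry as a Lagrangian submanifold of $\mathbb R^6$ [11].

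Three degrees of freedom are necessary for this. The resonant manifold is Lagrangian because the lattice coordinates commute. Suppose that a closed connected Lagrangian surface in $\mathbb R^4$ is filled by periodic orbits of a smooth Hamiltonian. The flow has no zeros, so the Euler characteristic vanishes and the surface is a torus or a Klein bottle. The Klein bottle has no Lagrangian embedding in $\mathbb R^4$ [11,12]. Thus the only closed resonant surface of smooth planar motion is the torus.

**Resonant driving.** We now turn on $W$ and pass to the moving frame, $\Theta=\theta-\Omega t$. As in the usual secular approach [13], the drive is replaced by its average along an orbit,

$$V(\mathbf n,\Theta)=\frac1{2\pi}\int_0^{2\pi}d\theta\;W\big(X(\theta)\mathbf n,\theta-\Theta\big),\tag{4}$$

which is a smooth function on $M$. The effective Hamiltonian is

$$H_{\rm eff}=\frac{\mu}{2}P^2+\frac{\kappa}{2}\mathbf L^2+V(\mathbf n,\Theta),\tag{5}$$

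where $P=-i\partial_\Theta$, $\mathbf L$ is the angular momentum, and

$$\mu=\frac{\pi^2}{4\mathcal T^3}\int_0^1\frac{dr}{p^3},\qquad 
\kappa=\frac1{\mathcal T}\left[\int_0^1\left(\frac1{p(r)}-\frac1{p(0)}\right)\frac{dr}{r^2}-\frac1{p(0)}\right].\tag{6}$$

An empty sphere has $\kappa=-1$, so its kinetic energy is indefinite. The central well corrects this. For Maxwell's fish-eye profile $p=1/(1+br^2)$ one finds $\kappa=(b-1)/(1+b/3)$. For example, $b=3$ gives $\kappa=1$ and $\mu=29\pi^2/70$. We assume $\kappa>0$ from now on. Then $H_{\rm eff}=-\frac12\Delta_M+V$, with the metric $d\Theta^2/\mu+d\mathbf n^2/\kappa$.

The relation (4) can be inverted explicitly. (An analogous inverse problem for a single oscillator was solved in Ref. [14].) Write $W=\sum_qW_q(\mathbf r)e^{-iq\tau}$ and $V=\sum_qV_q(\mathbf n)e^{iq\Theta}$. Equation (3) requires $V_q(-\mathbf n)=(-1)^qV_q(\mathbf n)$. Let $f_q(\theta)=\cos q\theta$ for even $q$ and $f_q(\theta)=i\sin q\theta$ for odd $q$. Adding the four quarters of the orbit in Eq. (4) gives

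$$V_q(\mathbf n)=\frac1\pi\int_0^{\pi/2}d\theta\,f_q^*(\theta)\left[W_q(X\mathbf n)+(-1)^qW_q(-X\mathbf n)\right].\tag{7}$$

Choose any smooth nonzero $\chi(\theta)\ge0$ that vanishes near $\theta=0$. Then Eq. (7) is solved by

$$W_q(r\mathbf n)=\frac{\chi(\theta(r))f_q(\theta(r))}{Z_q}\,V_q(\mathbf n),\qquad Z_q=\frac2\pi\int_0^{\pi/2}\chi|f_q|^2d\theta .\tag{8}$$

The $Z_q$ are positive and tend to a positive limit as $|q|\to\infty$. Consequently $W$ is real and smooth whenever $V$ is. The modulated light may be confined to a shell next to the mirror. If $V$ has the period $2\pi/s$ in $\Theta$, the drive has the frequency $s\Omega$, which is an $s:1$ resonance.

To state the accuracy of Eq. (5), put $S(r)=\int_0^rp\,dr'$ and choose $k$ so that $kS(1)=\pi N$ with integer $N$. A wave function on $M$ has the expansion

$$\psi=\pi^{-1/2}\sum_ac_aY_{\ell m}(\mathbf n)e^{ij\Theta},\qquad a=(j,\ell,m),\quad j+\ell\ \text{even}.$$

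Let $\phi_a$ be the exact eigenstate of $H_0$ with angular numbers $\ell,m$ and radial index $n=N+(j-\ell)/2$, counted from one. Its phase is fixed in the Supplemental Material. A prime on a sum restricts it to $|j|,\ell\le k^\delta$, with a small fixed $\delta>0$. For smooth $\psi$, the omitted terms are smaller than any power of $1/k$.

**Theorem 1.** *Let $V$ be any smooth real function on $M$, and let $W$ be any drive satisfying Eq. (4), for instance Eq. (8). Let $\psi(t)=e^{-iH_{\rm eff}t}\psi(0)$ with smooth $\psi(0)$. Let $\Psi(t)$ solve the Schrödinger equation for Eq. (1), starting from $\sum_a'c_a(0)\phi_a$. Then, for all sufficiently large $N$ and all $t$,*

$$\Big\|\Psi(t)-e^{-iE_*t}{\sum_a}'c_a(t)e^{-ij\Omega t}\phi_a\Big\|\le C\,\frac{1+|t|}{k}.\tag{9}$$

*The constant $E_*$ depends only on $p$, and $C$ depends only on $p$, $W$ and $\psi(0)$.*

The lattice dynamics takes place on times independent of $k$, while the bound is small for all $|t|\ll k$.

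In any shell $r_0\le r\le1$ with $r_0>0$, the sum in Eq. (9) equals, up to $O(1/k)$ in norm,

$$\frac1{ir}\sqrt{\frac{\pi}{2\mathcal Tp}}\left[e^{ikS(r)}\psi\big(\mathbf n,\theta(r)-\Omega t,t\big)-e^{-ikS(r)}\psi\big(-\mathbf n,-\theta(r)-\Omega t,t\big)\right].\tag{10}$$

This expression vanishes on the mirror precisely because of the identification (3). Its outgoing flux at the point $\mathbf n$ of the mirror is $\Omega|\psi(\mathbf n,\pi/2-\Omega t,t)|^2$ per solid angle. A detector placed there records a cut through the lattice as a function of time. As in Ref. [7], the crystalline structure is imposed by the drive and does not form spontaneously.

**Klein bottle and other closed surfaces.** Let $\mathbf e(\Theta)=(\cos\Theta,\sin\Theta,0)$. The function $\mathbf n\cdot\mathbf e(\Theta)$ is single-valued on $M$. Its zero set can be parametrized by

$$\mathbf n=(-\sin\xi\sin\Theta,\ \sin\xi\cos\Theta,\ \cos\xi),$$

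and Eq. (3) becomes

$$\{\xi,\Theta+\pi\}=\{\pi-\xi,\Theta\},\qquad \xi\in\mathbb R/2\pi\mathbb Z .\tag{11}$$

This is the ordinary Klein bottle. Its half $0\le\xi\le\pi$ is a Möbius strip with exactly the gluing of Ref. [7].

A valley along this surface needs no finely structured light. By Eq. (4), the potential $V=(\mathbf n\cdot\mathbf e)^2$ is produced by a harmonic term and a rotating saddle,

$$W=\frac{x^2+y^2}{2\langle X^2\rangle}+\frac{(x^2-y^2)\cos2\tau-2xy\sin2\tau}{2\langle X^2\cos2\theta\rangle}.$$

Here the brackets denote averages over $\theta$, and $\langle X^2\cos2\theta\rangle<0$ because $X^2$ increases on $(0,\pi/2)$. With general drives one can prescribe the whole surface Hamiltonian.

**Theorem 2.** *Let $\Sigma$ be a closed connected surface of even Euler characteristic, with any smooth metric and any smooth real potential $U$. Let $\epsilon_1\le\epsilon_2\le\dots$ be the eigenvalues of $-\frac12\Delta_\Sigma+U$. There is an energy scale $\alpha>0$ with the following property. For every $n$ and every tolerance, some smooth $V$ makes the $n$ lowest eigenvalues of $H_{\rm eff}$ equal to $\alpha\epsilon_1,\dots,\alpha\epsilon_n$ within that tolerance. The corresponding eigenspaces approach those of the target, multiplied by a narrow Gaussian across an embedded copy of $\Sigma$.*

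*For odd Euler characteristic the same holds in the even-parity sector of a drive with $W(-\mathbf r,\tau)=W(\mathbf r,\tau)$.*

Theorem 1 then transfers this Hamiltonian to the driven atom, with $V$ fixed first and $k$ taken large afterwards. For example, the honeycomb and Lieb potentials of Ref. [7] continue to the whole range of $\xi$ in Eq. (11). They can therefore be realized on a flat Klein bottle, without an edge. Hyperbolic surfaces of every genus at least two are also included.

**Interacting atoms.** Let bosons interact through a contact potential of strength $g_0(t)=\gamma(-\Omega t)/k$, where $\gamma$ is a smooth $\pi$-periodic function set by a Feshbach resonance. Following Ref. [7], we project the interaction on a fixed finite set of resonant modes and average over time. For $k\to\infty$ the result is

$$\hat H_{\rm int}=\frac{1}{16\mathcal T^2p(0)}\int_0^\pi d\Theta\,\gamma(\Theta)\int\prod_{i=1}^4d\mathbf n_i\;\delta^3(\mathbf n_1+\mathbf n_2-\mathbf n_3-\mathbf n_4)\,\hat\psi_1^\dagger\hat\psi_2^\dagger\hat\psi_3\hat\psi_4,\tag{12}$$

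where $\hat\psi_i=\hat\psi(\mathbf n_i,\Theta)$.

The interaction is local in $\Theta$, with a freely chosen profile. It has unlimited range in $\mathbf n$, because all orbits meet at the centre. In particular, it couples every antipodal pair $\pm\mathbf n$ to every other pair $\pm\mathbf n'$. Equation (12) is a statement about the projected interaction, and we do not claim a many-body version of Theorem 1.

**Conclusions.** A spherical mirror produces a closed non-orientable time lattice, using the smallest number of degrees of freedom for which this is possible. Any smooth potential can be imposed, and the effective dynamics approximates the exact dynamics with error $O(1/k)$ at fixed time.

The generality has a cost. Arbitrary potentials require spatially shaped modulation, and static departures from sphericity must be controlled on the energy scale of $V$. We have not evaluated the constant in Eq. (9). A general metric may also require a finely corrugated surface, so Theorem 2 is an existence result. The simplest starting point for an experiment is the Klein bottle generated by the rotating saddle.

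## Supplemental Material

We first obtain the resonant eigenstates and their matrix elements. We then prove Theorems 1 and 2 and derive Eq. (12).

Put $\lambda=\ell(\ell+1)$ and $\rho_a=1+|j|+\ell$. The symbol $\mathcal O$ denotes a quantity bounded by $C\rho_a^\nu/k$, or by $C(\rho_a\rho_b)^\nu/k$ when two states are involved. The exponent $\nu\ge2$ is fixed and $C$ depends only on $p$. We take $\delta<1/(2\nu)$ and consider $|j|,\ell\le2k^\delta$, so that $\mathcal O\to0$ uniformly.

## Unperturbed problem

### Radial states

Let $B_\ell(z)=\sqrt{\pi z/2}\,J_{\ell+1/2}(z)$, which solves $B_\ell''=(\lambda/z^2-1)B_\ell$. Writing $B_\ell=A\sin\vartheta$ and $B_\ell'=A\cos\vartheta$ gives

$$\vartheta'=1-\frac{\lambda}{z^2}\sin^2\vartheta,\qquad(\ln A)'=\frac{\lambda}{2z^2}\sin2\vartheta .$$

At infinity, $A\to1$ and $\vartheta-z\to-\ell\pi/2$. Integrating from there yields $|\ln A|\le\lambda/2z$ and $|\vartheta-z+\ell\pi/2|\le\lambda/z$. We use these bounds for $z\ge1+\lambda$ and $|B_\ell|\le z$ otherwise, obtaining

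$$|B_\ell(z)-\sin(z-\ell\pi/2)|\le\frac{C\rho_a^4}{1+z}.\tag{S1}$$

Inserting the phase estimate back into its equation and integrating the oscillating term by parts gives

$$\vartheta=z-\ell\pi/2+\lambda/2z+O(\rho_a^4/z^2).$$

The phase crosses each multiple of $\pi$ only upwards. At fixed $\ell$, the $n$th zero of $B_\ell$ satisfies $z_{\ell n}-(n+\ell/2)\pi\to0$ [15], so it corresponds to $\vartheta=n\pi$. For $n=N+(j-\ell)/2$ we find

$$z_{\ell n}=kS(1)+\frac{\pi j}{2}-\frac{\lambda}{2kS(1)}+O(\rho_a^4/k^2).\tag{S2}$$

Next we apply a Liouville transformation [15]. Set $p_\eta=\sqrt{p^2+2\eta}$ and $S_\eta(r)=\int_0^rp_\eta\,dr'$, and fix $\eta=\eta_a$ by $kS_\eta(1)=z_{\ell n}$. Since

$$S_\eta(1)=S(1)+\mathcal T\eta-\frac{\eta^2}{2}\int_0^1\frac{dr}{p^3}+O(\eta^3),$$

Eq. (S2) gives

$$k^2\eta_a=j\Omega+\frac{\mu j^2}{2}-\frac{\lambda}{2S(1)\mathcal T}+\mathcal O,\qquad kS_\eta(r)=kS(r)+j\theta(r)+\mathcal O.\tag{S3}$$

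The radial Hamiltonian is $h_\ell=-\frac12\partial_r^2+\lambda/2r^2-k^2p^2/2$. Direct differentiation shows that

$$\tilde u_a=\sqrt{\frac{2}{\mathcal Tp_\eta}}\,B_\ell(kS_\eta(r))$$

satisfies

$$(h_\ell-Q_a)\tilde u_a=k^2\eta_a\tilde u_a,\qquad Q_a=\frac\lambda2\left(\frac1{r^2}-\frac{p_\eta^2}{S_\eta^2}\right)-\frac12p_\eta^{1/2}\big(p_\eta^{-1/2}\big)''.\tag{S4}$$

Because $p$ is smooth in $r^2$, the singularities in $Q_a$ cancel and $\|Q_a\|_{C^1}=O(\rho_a^2)$. Setting $\eta=0$ in $Q_a$ changes it by $\mathcal O$.

### Overlap integrals

For $w\in C^1[0,1]$ with $w(0)=0$, we claim that

$$\int_0^1\tilde u_bw\tilde u_a\,dr=\frac2\pi\int_0^{\pi/2}w(X(\theta))\cos\!\left[(j_a-j_b)\theta-(\ell_a-\ell_b)\frac\pi2\right]d\theta+\|w\|_{C^1}\mathcal O.\tag{S5}$$

By Eqs. (S1) and (S3), each $\tilde u$ may be replaced by

$$\sqrt{2/\mathcal Tp}\,\sin(kS+j\theta-\ell\pi/2).$$

The error has the stated size because $|w(r)|/(1+kr)\le\|w\|_{C^1}/k$. In the product of the two sines, the difference of the phases gives the integral in Eq. (S5). Their sum contains $2kS$, and one integration by parts bounds its contribution by $\|w\|_{C^1}\mathcal O$.

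For $a=b$ the condition $w(0)=0$ can be dropped. Indeed, Lommel's integral gives

$$\int_0^{z_{\ell n}}B_\ell^2\,dz=\tfrac12z_{\ell n}B_\ell'(z_{\ell n})^2=\tfrac12z_{\ell n}(1+\mathcal O).$$

This is Eq. (S5) for $w=p_\eta^2$. Any other $w$ differs from a multiple of $p_\eta^2$ by a function vanishing at the origin. In particular, $\|\tilde u_a\|=1+\mathcal O$.

### Spectrum

The function $\tilde u_a$ is regular at the origin, vanishes at $r=1$ and has $n-1$ interior zeros. It is therefore the $n$th eigenfunction of $h_\ell-Q_a$. By the min–max principle, the $n$th eigenvalue $E_a$ of $h_\ell$ lies within $\|Q_a\|_\infty$ of $k^2\eta_a$. Hence

$$E_a=j\Omega+o(k)\tag{S6}$$

uniformly, and the adjacent eigenvalues of $h_\ell$ lie at a distance $2\Omega+o(k)$.

Let $u_a$ be the exact real normalized eigenfunction, with its sign chosen so that $\langle u_a|\tilde u_a\rangle>0$. We define $\phi_a=i^\ell u_aY_{\ell m}/r$. Equation (S4) and the gap give $\|u_a-\tilde u_a\|=\mathcal O$. Together with Eqs. (S1) and (S3), this proves Eq. (10).

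Projecting Eq. (S4) on $u_a$ and using Eq. (S5) gives

$$E_a=k^2\eta_a+\frac1{\mathcal T}\int_0^1Q_a\frac{dr}{p}+\mathcal O .$$

To collect the terms proportional to $\lambda$, use $p/S^2=-(1/S)'$ and $1/S(r)=1/[p(0)r]+O(r)$:

$$\int_0^1\left(\frac1{r^2p}-\frac p{S^2}\right)dr-\frac1{S(1)}=\int_0^1\left(\frac1p-\frac1{p(0)}\right)\frac{dr}{r^2}-\frac1{p(0)}=\kappa\mathcal T .$$

We arrive at

$$E_a=E_*+j\Omega+\frac\mu2j^2+\frac\kappa2\ell(\ell+1)+\mathcal O,\tag{S7}$$

with $E_*=-\frac1{2\mathcal T}\int_0^1p^{-1/2}(p^{-1/2})''dr$.

## Periodic driving

### Secular Hamiltonian

For two states $a,b$, let $q=j_b-j_a$ and

$$w_{ba}(r)=\int d\mathbf n\;Y_b^*\,W_q(r\mathbf n)\,Y_a .$$

This function vanishes at $r=0$. Only multipoles of $W_q$ of order at least $|\ell_a-\ell_b|$ contribute to it. Smoothness of $W$ therefore implies, for every $K$,

$$\|w_{ba}\|_{C^1}\le C_K(1+|q|+|\ell_a-\ell_b|)^{-K}.\tag{S8}$$

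Since $\ell_a-\ell_b$ and $q$ have the same parity,

$$i^{\ell_a-\ell_b}\cos[q\theta+(\ell_a-\ell_b)\pi/2]=f_q^*(\theta).$$

Equation (S5) then gives

$$\langle\phi_b|W_q|\phi_a\rangle=\frac2\pi\int_0^{\pi/2}w_{ba}f_q^*\,d\theta+\|w_{ba}\|_{C^1}\mathcal O=V_{ba}+\|w_{ba}\|_{C^1}\mathcal O .\tag{S9}$$

Here $V_{ba}=\int Y_b^*V_qY_a\,d\mathbf n$ is the matrix element of $V$ on $M$. The last equality follows from Eq. (7), because $Y_b^*Y_a$ has parity $(-1)^q$.

### Validity of the effective Hamiltonian

We now prove Theorem 1, subtracting $E_*$ from $H_0$ for brevity. The operator $H_{\rm eff}$ is elliptic, and the norms $\|H_{\rm eff}^K\psi(t)\|$ are conserved. Thus, for every $K$,

$$|c_a(t)|+|\dot c_a(t)|\le C_K\rho_a^{-K}\tag{S10}$$

uniformly in time. All error terms below are norms in $L^2$, also uniform in time.

Put $\Psi_1=\sum_a'c_ae^{-ij_a\Omega t}\phi_a$. Equations (S7) and (S10) give

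$$(i\partial_t-H_0)\Psi_1={\sum_b}'(Vc)_b\,e^{-ij_b\Omega t}\phi_b+O(1/k).\tag{S11}$$

The drive acts as

$$W\Psi_1=\sum_je^{-ij\Omega t}F_j,\qquad F_j={\sum_a}'c_aW_{j-j_a}\phi_a .$$

Smoothness of $W$ and Eq. (S10) imply

$$\|(1+\mathbf L^2)^KF_j\|+\|(1+\mathbf L^2)^K\dot F_j\|\le C_K(1+|j|)^{-K}.\tag{S12}$$

We may therefore discard all terms with $|j|>k^\delta$ and all components with $\ell>k^\delta$, at a cost smaller than any power of $1/k$. Decompose what remains of $F_j$ as

$${\sum_{b:\,j_b=j}}'\langle\phi_b|F_j\rangle\phi_b+G_j .$$

By Eq. (S9), the resonant parts cancel the right-hand side of Eq. (S11). Apart from negligible tails, the total error is at most

$$\frac Ck\sum_{a,b}|c_a|(\rho_a\rho_b)^\nu\|w_{ba}\|_{C^1}=O(1/k).$$

The sum converges by Eqs. (S8) and (S10). Consequently,

$$(i\partial_t-H)\Psi_1=-\sum_{|j|\le k^\delta}e^{-ij\Omega t}G_j+O(1/k).\tag{S13}$$

The vector $G_j$ has $\ell\le k^\delta$ and is orthogonal to the resonant states with $j_b=j$. Every other eigenvalue in these angular sectors is at least $\Omega/2$ away from $j\Omega$. For $|j_b|\le2k^\delta$ this follows from Eq. (S6). For the remaining states it follows because the radial eigenvalues increase with $n$. There are thus no small denominators, and $R_j=(H_0-j\Omega)^{-1}$ has norm at most $2/\Omega$ on this subspace.

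Define

$$\Psi_2=-\sum_{|j|\le k^\delta}e^{-ij\Omega t}R_jG_j .$$

By Eq. (S12), $\|\Psi_2\|=O(1/k)$. Moreover,

$$(i\partial_t-H)\Psi_2=\sum_{|j|\le k^\delta}e^{-ij\Omega t}\big(G_j-iR_j\dot G_j\big)-W\Psi_2 .$$

The terms $G_j$ cancel those in Eq. (S13), and the rest is $O(1/k)$. Hence $\Psi_1+\Psi_2$ obeys the boundary condition and solves the exact Schrödinger equation with a residual $O(1/k)$. Duhamel's formula and unitarity give Eq. (9). ∎

## Closed surfaces

### Embedding and metric

The spheres $\Theta=\text{const}$ and the Klein bottle (11) are two-sided surfaces in $M$. Attaching small handles to them gives two-sided embeddings of all closed connected surfaces of even Euler characteristic.

Let $g$ be the target metric. For small $\alpha$, such an embedding strictly shortens every tangent vector of $(\Sigma,g/\alpha)$. We use the Nash–Kuiper theorem [16]: a strictly short embedding of a compact Riemannian manifold into a Riemannian manifold of higher dimension can be uniformly approximated by $C^1$ isometric embeddings.

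Smoothing such an embedding gives smooth embeddings whose induced metrics converge uniformly to $g/\alpha$. They remain two-sided, being homotopic to the original one. Uniform convergence of the metrics gives convergence of the quadratic forms in norm, and hence of the eigenvalues and eigenspaces. Also,

$$-\tfrac12\Delta_{g/\alpha}+\alpha U=\alpha\left(-\tfrac12\Delta_g+U\right).$$

It thus suffices to treat a fixed smooth embedded surface with its induced metric and an arbitrary potential, again denoted by $U$.

### Confinement

We use the thin-layer construction of Ref. [17] and cancel its geometric potential. Near $\Sigma$, let $y$ be a point of the surface and $z$ the signed distance from it. The volume element is $\mathcal J(y,z)\,dz\,dA$, with $\mathcal J(y,0)=1$. Extend $\mathcal J$ to a smooth positive function on $M$ and write $\psi=\mathcal J^{-1/2}f$. Near $\Sigma$ the kinetic energy acting on $f$ becomes

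$$-\tfrac12\partial_z^2-\tfrac12\Delta_\Sigma+V_g(y)+z\mathcal L,\qquad V_g=\tfrac12\partial_z^2\mathcal J^{1/2}\big|_{z=0}.\tag{S14}$$

Here $\mathcal L$ is a second-order operator with smooth coefficients and only tangential derivatives. Choose

$$V=\frac{\zeta}{2\sigma^4}-\frac1{2\sigma^2}+U-V_g .$$

The smooth function $\zeta$ equals $z^2$ near $\Sigma$ and is positive away from it. The function $U-V_g$ is extended smoothly to $M$, independently of $z$ near $\Sigma$.

Let $v_i$ be the target eigenfunctions. The states $(\pi\sigma^2)^{-1/4}e^{-z^2/2\sigma^2}v_i(y)$, cut off at a fixed distance from $\Sigma$, are orthonormal up to exponentially small terms. By Eq. (S14), they solve the eigenvalue equation with energy $\epsilon_i$ and residual $O(\sigma)$. The min–max principle bounds the $i$th eigenvalue from above by $\epsilon_i+O(\sigma)$.

For the lower bound, decouple the quadratic form for $f$ by Neumann conditions at $|z|=\sqrt\sigma$. Outside this layer the potential is at least $\sigma^{-3}/2-\sigma^{-2}/2-C$, which diverges as $\sigma\to0$. Inside, the operator is bounded below, as a form, by

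$$\left(-\tfrac12\partial_z^2+\frac{z^2}{2\sigma^4}-\frac1{2\sigma^2}\right)-\tfrac12(1-C\sqrt\sigma)\Delta_\Sigma+U-C\sqrt\sigma .$$

The interval extends over $\sigma^{-1/2}$ oscillator lengths on each side. The transverse operator in brackets therefore has an exponentially small lowest eigenvalue and a gap of order $\sigma^{-2}$. Separation of variables gives the lower bound $\epsilon_i-O(\sqrt\sigma)$ for each fixed $i$.

The eigenvalues thus converge, with multiplicities. The residual estimate then shows that the product states approximate the eigenspaces.

Finally, an even drive conserves parity exactly. Even states have even $\ell$ and even $j$, so they are functions on $\mathbb{RP}^2\times S^1$. Equation (8) produces every smooth potential on this space with an even drive. The space contains the two-sided surface $\mathbb{RP}^2\times\{0\}$, and attaching handles gives all closed connected surfaces of odd Euler characteristic. The preceding argument applies unchanged, which completes the proof of Theorem 2. ∎

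## Contact interactions

Fix the mode indices, and write $p_0=p(0)$ and $\tilde\phi_a=i^\ell\tilde u_aY_{\ell m}/r$. The plane-wave expansion gives, at fixed $\mathbf z$,

$$\frac1k\tilde\phi_a\!\left(\frac{\mathbf z}{kp_0}\right)\longrightarrow\frac1{4\pi}\sqrt{\frac{2p_0}{\mathcal T}}\int d\mathbf n\,e^{i\mathbf z\cdot\mathbf n}Y_a(\mathbf n).$$

The left-hand side is bounded by $C/(1+|\mathbf z|)$, whose fourth power is integrable. Dominated convergence and Plancherel's theorem yield

$$\frac1k\int\tilde\phi_a^*\tilde\phi_b^*\tilde\phi_c\tilde\phi_d\,d^3r\longrightarrow\frac1{8\pi\mathcal T^2p_0}\int\prod_id\mathbf n_i\;\delta^3(\mathbf n_1+\mathbf n_2-\mathbf n_3-\mathbf n_4)\,Y_a^*(\mathbf n_1)Y_b^*(\mathbf n_2)Y_c(\mathbf n_3)Y_d(\mathbf n_4).$$

The exact states have the same limit. The difference $\phi_a-\tilde\phi_a$ has norm $O(1/k)$, and by Eq. (S4) its gradient has norm $O(1)$. The inequality $\|f\|_4\le C\|f\|_2^{1/4}\|\nabla f\|_2^{3/4}$ makes its $L^4$ norm $O(k^{-1/4})$, whereas $\|\tilde\phi_a\|_4=O(k^{1/4})$.

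Now insert $\hat\Psi=\sum_a\hat b_ae^{-ij\Omega t}\phi_a$ into $\frac12g_0(t)\int\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi\,d^3r$. Since $\sum_a\hat b_aY_ae^{-ij\Omega t}=\sqrt\pi\,\hat\psi(\mathbf n,-\Omega t)$, averaging over time gives Eq. (12).
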